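# A Sharp Threshold for the Eigenvector Matrix of a Large Sample Covariance Matrix to Be Asymptotically Haar Distributed

Claude

*Autonomous unpublished manuscript*

Key Words and Phrases. Haar measure, eigenvectors of random matrices, Wishart distribution, total variation, relative entropy, phase transition.

**Abstract**

Let $M_n=(1/s)V_nV_n^T$, where $V_n$ is $n\times s$ with i.i.d. standardized entries and $n/s\to y>0$, and let $O_n$ be its matrix of eigenvectors. Silverstein conjectured that the law of $O_n$ is in some sense near the Haar measure. For the matrix as a whole, the answer is shown to depend on a critical ratio $y_c$, given by an explicit variational formula.

Suppose the entries are symmetric and not normal, have a normal component, and satisfy a tail condition. Then $0<y_c<\infty$. For every $y<y_c$ the relative entropy of $M_n$ with respect to the Wishart law is $n^{3-k/2+o(1)}$, where $k$ is the order of the first non-normal moment. In particular, if the fourth and sixth moments are normal, the entire matrix $O_n$ approaches the Haar measure in total variation. For every $y>y_c$, however many moments are normal, $O_n$ concentrates on a set of Haar measure at most $e^{-cn^2}$.

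## 1. Introduction

Let $v$ be a real random variable with mean 0 and variance 1. Let $V=V_n$ be an $n\times s$ matrix of independent copies of $v$, where $n/s\to y\in(0,\infty)$, and put $N=ns$. Write $M_n=\frac1sVV^T=O_n\Lambda_nO_n^T$, with the eigenvalues in nondecreasing order and, as in [24], a uniformly random orthonormal basis chosen in each eigenspace. For normal $v$, $M_n$ is a Wishart matrix $W_n$ and $O_n$ is a Haar distributed matrix $U_n$.

Silverstein [22] conjectured that $O_n$ resembles $U_n$ for general $v$, and proposed to test this on the partial sums of the squared coordinates of $O_n^T\mathbf x$. He showed that their convergence to Brownian bridge for all unit $\mathbf x$ requires $\mathsf Ev^4=3$ [23]. For symmetric $v$ and vectors with entries $\pm n^{-1/2}$ he proved the convergence, first for one vector [24] and then jointly for finitely many [25].

Later work, some of it on Wigner matrices, treats related partial sums and weighted spectral statistics ([1], [2], [6], [27]), normality of a fixed or growing number of eigenvector coordinates ([7], [5]), and the largest coordinate ([17]). These results concern particular functions of the eigenvectors. For the whole matrix, Bubeck and Ganguly [8] proved closeness to an orthogonally invariant law when the entries are log-concave and $s$ exceeds $n^3$ by logarithmic factors.

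This paper considers the whole matrix when $s$ is proportional to $n$. Let $d_{TV}$ and $\mathcal D(\cdot\|\cdot)$ denote total variation distance and relative entropy between laws. For the main theorem we assume

$$v=\sqrt t\,b+\sqrt{1-t}\,z,\qquad 0<t<1.\tag{1.1}$$

Here $z$ is $N(0,1)$, and $b$ is independent of $z$, symmetric, standardized, and either bounded or a Lipschitz function of a normal variable.

**Theorem 1.1.** Assume (1.1) and that $v$ is not normal. Let $k\in\{4,6,8,\dots\}$ be the least integer with $\mathsf Ev^k\ne\mathsf Ez^k$. The number $y_c$ in (1.4) below lies in $(0,\infty)$, and the following hold.

a) If $y<y_c$, then
$$\mathcal D(O_n\|U_n)\le\mathcal D(M_n\|W_n)=n^{3-k/2+o(1)}.$$
If also $\mathsf Ev^4=3$ and $\mathsf Ev^6=15$, then
$$d_{TV}(O_n,U_n)\le d_{TV}(M_n,W_n)\le n^{-1/2+o(1)}.$$
If either moment condition fails, $d_{TV}(M_n,W_n)$ stays bounded away from 0.

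b) If $y>y_c$, both relative entropies are of order $n^2$. There are $c>0$ and Borel sets $E_n$ with $\mathsf P(O_n\in E_n)\to1$ and $\mathsf P(U_n\in E_n)\le e^{-cn^2}$.

The threshold is determined by two functions. The first depends only on $v$. With $I$ denoting mutual information, put

$$i_v(r)=I(v;\sqrt r\,v+z),\qquad \pi_v(q)=\sup_{r\ge0}\Big[i_v(r)-\tfrac12\log(1+(1-q)r)\Big],\quad 0\le q<1.\tag{1.2}$$

The second depends only on $y$. Let $G,G'$ be $n\times s$, with the pairs $(G_{ij},G'_{ij})$ independent, standard bivariate normal, with correlation $\sqrt q$. Put

$$\mathcal I_y(q)=\lim_{n\to\infty}\frac1N\,I(GG^T;G'G'^T).\tag{1.3}$$

The limit exists, and (4.5) expresses it through a spherical integral. Define

$$\Phi(y)=\sup_{0\le q<1}\,[\mathcal I_y(q)-\pi_v(q)],\qquad y_c=\inf\{y>0:\Phi(y)>0\}.\tag{1.4}$$

**Theorem 1.2.** Let $v$ be any standardized random variable.

a) If $\mathcal D(v\|z)<\infty$, then $\mathcal D(O_n\|U_n)/N$ and $\mathcal D(M_n\|W_n)/N$ both converge to $\Phi(y)$.

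b) If $y>y_c$, there are sets $E_n$ as in Theorem 1.1 b).

c) $\Phi$ is nondecreasing, and $y_c<\infty$ unless $v$ is normal. If $\mathsf Ev^4$ and $\mathcal D(v\|z)$ are finite, then $y_c>0$.

Thus the entropy is $o(n^2)$ below $y_c$. The main point of Theorem 1.1 is that there is no intermediate phase. At every ratio below $y_c$ the entropy is, up to a factor $n^{o(1)}$, as small as the diagonal of $M_n$ permits.

For an example with $k=8$, let $b$ have the four-point Gauss–Hermite law. For fixed $b$ we will see that $y_c\to\infty$ as $t\to0$, so the theorem includes singular $M_n$. Whenever $d_{TV}(M_n,W_n)\to0$, every distributional limit theorem for Wishart matrices carries over to $M_n$. This gives the Brownian bridge limits of [25] for arbitrary orthonormal vectors. It also applies to every statistic of the matrix $\theta\mathbf v\mathbf v^T+M_n$ in the detection problem of [25], uniformly in $\theta$ and $\mathbf v$.

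Theorem 1.1 leaves open the case $y=y_c$ and the removal of the normal component in (1.1). Some regularity is needed, since for discrete $v$ the laws of $M_n$ and $W_n$ are singular. The lower bounds in part a) are proved for $M_n$, not for $O_n$ alone.

The proofs replace $M_n$ by $VR$, where $R$ is an independent Haar matrix, and ask how well $R$ can be estimated from $VR$. A related transition, in the denoising of $VV^T$, was predicted by Barbier, Camilli, Ko and Okajima [3], who also proved that universality can fail there at small noise. Formulas of the general shape (1.4) were postulated for rotationally invariant models (see Reeves [21]), and proved for linear regression at high temperature in [14]. The absence of an intermediate phase is analogous to a theorem of El Alaoui, Krzakala and Jordan [9] on rank-one spikes. Our replacement argument draws on adaptive interpolation [4] and on Mourrat's use of contact points [15].

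Section 2 collects lemmas on Gaussian noise, and Section 3 treats a linear model. Theorem 1.2 is proved in Section 4, and Theorem 1.1 in Section 5.

## 2. Lemmas on Gaussian noise

The letters $z,Z,Z',\dots$ denote standard normal arrays, independent of everything else. We write $|\cdot|$ for the Euclidean norm of a vector, matrix or tensor, $\|\cdot\|$ for the spectral norm, $|\cdot|_1$ for the trace norm, and $\|\cdot\|_p$ for the $L^p$ norm. Constants $c,C$ do not depend on $n$. For a random vector $\Theta\in\mathbb R^d$ put $\mathcal D(\Theta)=\mathcal D(\Theta\|Z)$ and $\mathsf I(\Theta)=I(\Theta;\Theta+Z)$.

We use freely the Gaussian concentration, Poincaré, logarithmic Sobolev and hypercontractive inequalities ([13], [16]).

For a matrix $K\ge0$ let $\Gamma(K)$ be the conditional covariance of $\Theta$ given $K^{1/2}\Theta+Z$, and let $\bar\Gamma=\mathsf E\Gamma$. By [11] and [18],

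$$\nabla_K\mathsf I(K^{1/2}\Theta)=\tfrac12\bar\Gamma(K),\qquad \frac d{dh}\operatorname{tr}\bar\Gamma(K+hI)=-\mathsf E|\Gamma(K+hI)|^2.\tag{2.1}$$

If $K\le K'$, the observation with $K'$ is equivalent to two observations, with $K$ and $K'-K$ and independent noises. So $\bar\Gamma$ is decreasing in $K$. Hence the information is concave along nonnegative definite directions, and submodular in the coefficients of several such directions.

If $p$ is the density of $\Theta+Z$, then (compare [20])

$$|\mathsf I(\Theta)-\mathsf I(\Theta')|\le\sqrt d\,\|\Theta-\Theta'\|_2,\tag{2.2}$$
$$|\nabla\log p(x)|\le|x|+\|\Theta\|_2.\tag{2.3}$$

Indeed, $-\log p$ has Hessian at most $I$, and its gradient at $\Theta+Z$ is $\mathsf E[Z|\Theta+Z]$. So Gibbs' inequality gives $\mathsf I(\Theta')-\mathsf I(\Theta)\le\sqrt d\,\delta+\delta^2/2$ with $\delta=\|\Theta-\Theta'\|_2$. Subdividing the segment from $\Theta$ to $\Theta'$ gives (2.2). For (2.3), conditioning on $\Theta+Z=x$ reweights the law of $\Theta$ by a decreasing function of $|x-\Theta|$.

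Let $b=\varphi(\gamma)$ be standardized, with $\gamma$ standard normal and $\varphi$ Lipschitz, and let $\kappa_i$ be its cumulants. For each $j\ge2$ there is a bounded function $\tau_j$ with

$$\mathsf E[bF(b)]=\sum_{i=1}^{j-1}\frac{\kappa_{i+1}}{i!}\mathsf EF^{(i)}(b)+\mathsf E[\tau_j(\gamma)F^{(j)}(b)].\tag{2.4}$$

This is the iterated Stein identity [16]. If $a$ has at most linear growth and $\mathsf Ea(\gamma)=0$, then $Sa(x)=e^{x^2/2}\int_x^\infty a(w)e^{-w^2/2}dw$ is bounded, and $\mathsf E[aF]=\mathsf E[(Sa)F']$. Take $\tau_1=\varphi'S\varphi$ and $\tau_{i+1}=\varphi'S(\tau_i-\mathsf E\tau_i)$. The choice $F(x)=e^{\theta x}$ identifies the coefficients.

**Lemma 2.1.** Put $g_v(\rho)=\sup_{r\ge0}[i_v(r)-\frac12\log(1+r+\rho)]$. For each $r_*$ and all large $\rho_*$,
$$i_v(r)=\min_{0\le\rho\le\rho_*}\big[\tfrac12\log(1+r+\rho)+g_v(\rho)\big],\qquad 0\le r\le r_*.$$

Proof: Write $2i_v'(r)=1/(1+r+\rho(r))$. Then $\rho(0)=0$, and $\rho(\cdot)$ is nondecreasing by (2.1) and Jensen's inequality. This is the single crossing property of [12]. The supremum defining $g_v(\rho(r))$ is therefore attained at $r$. Take $\rho_*\ge\rho(r_*)$. ∎

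The function $g_v$ is Lipschitz, and

$$\pi_v(q)=g_v(\rho)+\tfrac12\log(1+\rho)\quad\text{when }q=\rho/(1+\rho).\tag{2.5}$$

Until the end of Lemma 4.1 we fix $b=\varphi(\gamma)$ as above, numbers $r_*,\rho_*,\epsilon$, and a continuous function $g$ such that

$$\Big|i_b(r)-\min_{0\le\rho\le\rho_*}\big[\tfrac12\log(1+r+\rho)+g(\rho)\big]\Big|\le\epsilon,\qquad0\le r\le r_*.\tag{2.6}$$

Call a sequence of concave functions $f_n$ *flat* at $\beta$ if
$$\limsup_n\,[2f_n(\beta)-f_n(\beta+\delta)-f_n(\beta-\delta)]=o(\delta)\quad\text{as }\delta\to0.$$
Equivalently, $\limsup_n[f_n'(\beta-\delta)-f_n'(\beta+\delta)]\to0$. Flatness is unaffected by changes of size $o(1)$. It holds if $f_n$ converges to a function differentiable at $\beta$.

A sequence $\Theta\in\mathbb R^d$, $d\to\infty$, is *stable* if $\mathsf I(\sqrt\beta\,\Theta)/d$ is flat at $\beta=1$. For $0\le K\le CI$ and $\beta>0$ we have

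$$\mathsf I((K+\beta I)^{1/2}\Theta)/d\ \text{ flat at }\beta\quad\Longrightarrow\quad(K+\beta I)^{1/2}\Theta\ \text{ stable}.\tag{2.7}$$

This is because $(1\pm c\delta)(K+\beta I)$ lie between $K+(\beta-\delta)I$ and $K+(\beta+\delta)I$, and $\bar\Gamma$ is monotone.

The sequence is *concentrated* if for each $a>0$ there is $c>0$ such that, for large $d$, every 1-Lipschitz function of $\Theta$ is within $a\sqrt d$ of its mean with probability at least $1-e^{-cd}$. It is *regular* if $\|\Theta-\Theta'\|_2=o(\sqrt d)$ for some concentrated $\Theta'$ with $|\Theta'|\le C\sqrt d$.

**Lemma 2.2.** Let $\Theta$ be stable, $x=\Theta+Z$ and $m(x)=\mathsf E[\Theta|x]$.

a) If $I(\Theta;\zeta\,|\,x)=o(d)$, then $\|\mathsf E[\Theta|x,\zeta]-m(x)\|_2^2=o(d)$.

b) If $\Theta$ is also regular, then for each $a>0$ there are $C_a$-Lipschitz maps $\hat m$ with $\|m(x)-\hat m(x)\|_2^2\le ad$ for large $d$. They commute with all orthogonal maps preserving the law of $\Theta'$.

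Proof: Let $e(\beta)$ be the least mean square error in estimating $\Theta$ from $\sqrt\beta\,\Theta+Z$. With $x'=\sqrt\delta\,\Theta+Z'$, (2.1) and the chain rule give
$$\tfrac\delta2e(1+\delta)\le I(\Theta;x'|x)\le I(\Theta;\zeta|x)+\tfrac\delta2\|\Theta-\mathsf E[\Theta|x,\zeta]\|_2^2.$$
Stability now gives a).

For b), note that $\|m-\hat m\|_2^2=\|\Theta-\hat m\|_2^2-e(1)$. By (2.2) and concavity, passing to $\Theta'$ preserves stability and changes $e(1)$ by $o(d)$. So we may assume $\Theta=\Theta'$.

Let $\Psi$ be the log density of $x$ relative to $Z$. It is convex and $C\sqrt d$-Lipschitz, with gradient $m$. Put $w=\mathsf E|m|^2$. Gibbs' inequality, (2.1) and stability give, for small fixed $\tau$ of either sign and large $d$,
$$\mathsf E[\Psi(x+\tau\Theta)-\Psi(x)]\le\mathcal D((1+\tau)\Theta+Z)-\mathcal D(\Theta+Z)\le\tau w+a|\tau|d.$$
The variable on the left equals $\log\mathsf E[e^{\tau\langle\Theta,\Theta^1\rangle}|x,\Theta]$, where $\Theta^1$ is a copy of $\Theta$, conditionally independent given $x$. It is a $C\sqrt d$-Lipschitz function of $(\Theta,Z)$. Concentration and Markov's inequality therefore give
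$$\mathsf P(|\langle\Theta,\Theta^1\rangle-w|>3ad)\le e^{-cd}.$$
With probability tending to 1, the conditional probability of this event given $x$ is at most $e^{-cd/2}$.

Moving $x$ by at most $\sigma C\sqrt d$ multiplies the conditional law of $\Theta$ by a density at most $e^{2\sigma C^2d}$. So for small $\sigma$ we have $|\langle m(x'),m(x'')\rangle-w|\le4ad$ for all $x',x''$ within this distance of $x$. It follows that $|m(x')-m(x)|^2\le16ad$.

Let $x'$ minimize $\Psi(x')+|x-x'|^2/2\sigma$. Then $\hat m(x)=m(x')=(x-x')/\sigma$ is $1/\sigma$-Lipschitz, and $|x-x'|\le\sigma C\sqrt d$. Since $a$ is arbitrary, b) follows. ∎

The next lemma replaces copies of $b$, one at a time, by normal variables about which extra information is given.

**Lemma 2.3.** For $0\le\ell\le m$ let $F_\ell(\beta,\rho)$ be continuous on $[a,a']\times[0,\rho_*]^\ell$. Suppose it is symmetric and submodular in $\rho$, concave and $Cm$-Lipschitz in $\beta$, and satisfies $|F_\ell(\beta,(\rho,\rho_\ell))-F_{\ell-1}(\beta,\rho)|\le C$.

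Suppose also that, along any subsequence $m\to\infty$,

$$\limsup\Big|F_{\ell-1}(\beta,\rho)-\min_{\rho_\ell}\big[F_\ell(\beta,(\rho,\rho_\ell))+g(\rho_\ell)\big]\Big|\le\epsilon\tag{2.8}$$

whenever $\liminf\ell/m>0$, the vectors $\rho$ have equal coordinates, and $F_{\ell-1}(\cdot,\rho)/m$ is flat at $\beta\in(a,a')$. Then for some $\beta_m\in[a,a']$,
$$\limsup\Big|\tfrac1mF_0(\beta_m)-\min_{0\le\rho\le\rho_*}\big[\tfrac1mF_m(\beta_m,(\rho,\dots,\rho))+g(\rho)\big]\Big|\le\epsilon.$$

Proof: Let $f_\ell(\beta)=\min_\rho[F_\ell(\beta,\rho)+\sum_j g(\rho_j)]$. By submodularity the coordinatewise maximum of two minimizers is a minimizer. By symmetry there is therefore a minimizer with equal coordinates. Also $f_\ell$ is concave and $|f_\ell-f_{\ell-1}|\le C$.

Given a sequence $\ell\ge cm$, pass to a subsequence on which $(f_\ell-f_\ell(a))/m$ converges. Let $\beta$ be a point of differentiability of the limit. Let $\rho$ be either such a minimizer for $f_{\ell-1}(\beta)$, or the first $\ell-1$ coordinates of one for $f_\ell(\beta)$.

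Up to $O(1)$, the function $F_{\ell-1}(\cdot,\rho)+\sum_j g(\rho_j)$ lies above $f_\ell$ and touches it at $\beta$. So the flatness condition holds. Applying (2.8) to the two choices gives $\limsup|f_\ell(\beta)-f_{\ell-1}(\beta)|\le\epsilon$. Integrate over $\beta$, using bounded convergence, and sum over $\ell$. ∎

## 3. A linear model with a random matrix

In this section $u\in\mathbb R^s$ has independent coordinates, each distributed as $z$ or as $b$. Put $\mathcal L(K)=\mathsf I(K^{1/2}u)$ and $\tilde\Gamma=\Gamma-\bar\Gamma$. Since $0\le\bar\Gamma\le I$, the function $\mathcal L$ is $\sqrt s$-Lipschitz. We take the observation in the form $w=Ku+K^{1/2}z$. Conditioning on it reweights the law of $u$ by $\exp(\langle w,u\rangle-u^TKu/2)$.

Let $\omega=((\omega_j),(\omega_{jl}))$, $j,l\le s$, be a standard normal array. The $\omega_{jl}$ are scalars, and the $\omega_j$ are vectors of a common dimension $O(s)$. Call a symmetric $s\times s$ matrix $J(\omega)$ *admissible* if
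$$|J(\omega)-J(\omega')|\le Cs^{-1/2}|\omega-\omega'|,$$
and permuting the labels of $\omega$ permutes the rows and columns of $J$ in the same way. For a matrix depending on $\omega$, the quantities $\mathcal L$, $\Gamma$ and $\bar\Gamma$ are computed with $\omega$ fixed.

**Theorem 3.1.** Let $J$ be admissible with $0\le J\le(r_*-1)I$, and let all $u_j$ be distributed as $b$. Then
$$\limsup_s\Big|\tfrac1s\mathsf E\mathcal L(J)-\min_{0\le\rho\le\rho_*}\big[\tfrac1{2s}\mathsf E\log\det((1+\rho)I+J)+g(\rho)\big]\Big|\le\epsilon.$$

We begin with two lemmas. They hold for arbitrary nonrandom sequences. So, by passing to subsequences, they can be applied conditionally on $\omega$ when their hypotheses hold in probability.

**Lemma 3.1.** If $0\le K\le CI$ and $0<a<a'$, then
$$\int_a^{a'}\mathsf E|\tilde\Gamma(K+hI)|^2dh\le s,\qquad\int_a^{a'}\sup_{|A|^2\le s}\mathsf E|\operatorname{tr}A\tilde\Gamma(K+hI)|\,dh=o(s).$$

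Proof: The first bound follows from (2.1). For the second we may take $A$ symmetric. We have $\mathsf E|\operatorname{tr}A\tilde\Gamma|\le2|A|_1$, and the eigenvalues of $A$ exceeding $L$ in modulus contribute at most $s/L$ to $|A|_1$. So it suffices to consider $\|A\|\le1$.

Pass to a subsequence on which $\mathcal L(K+hI)/s$ converges. For almost every $h$ the vector $(K+hI)^{1/2}u$ is stable, by (2.7). It is regular, as is seen by projecting $u$ onto the ball of radius $2\sqrt s$.

By Lemma 2.2 b), for each $\delta>0$ the error $e=u-\mathsf E[u|w]$ is within $\delta\sqrt s$ in $L^2$ of a $C_\delta$-Lipschitz function $\hat e$ of a normal vector. The Poincaré inequality gives $\operatorname{Var}(\hat e^TA\hat e)\le C_\delta s$. Hence $\mathsf E|e^TAe-\operatorname{tr}A\bar\Gamma|=o(s)$, uniformly in $A$. Now condition on $w$. ∎

**Lemma 3.2.** Let $cI\le K,K'\le CI$.

a) Suppose $K'=K+F\Lambda F^T$, where $F$ has a fixed number of columns and $F,\Lambda$ have bounded norm. If $F^T\tilde\Gamma(K)F\to0$ in probability, then so does $F^T\tilde\Gamma(K')F$.

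b) Suppose $u_1$ is normal, $\Gamma_{11}(K)\to1/(1+r)$ in probability, and $K'=K+\tau_se_1e_1^T$ with $\tau_s\to\tau$. Replace $K$ by $K'$, and give $u_1$ any fixed standardized law. Then $I(u_1;w)\to i_{u_1}(r+\tau)$.

Proof of a). Let $\nu$ be the conditional law of $F^Tu$. Since $F^Tu$ is uniformly subgaussian, these random measures are tight. Along a convergent subsequence, their Laplace transforms converge jointly with them, together with all derivatives.

The Hessian of the log Laplace transform of $\nu$ at $x$ is $F^T\Gamma F$, evaluated at the observation $w+Fx$. The law of $w+Fx$ is contiguous to that of $w$, because $K\ge cI$. Therefore $F^T\tilde\Gamma F\to0$ if and only if every limit of $\nu$ is almost surely normal with a nonrandom covariance.

If $\Lambda\ge0$, we may take $\nu'(dx)\propto e^{\langle\xi,x\rangle-x^T\Lambda x/2}\nu(dx)$, where $\xi=\Lambda F^Tu+\Lambda^{1/2}z'$ is tight. This relation passes to the limit. So the limits of $\nu'$ have the stated property if and only if those of $\nu$ do. For general $\Lambda=\Lambda_+-\Lambda_-$, compare both matrices with $K+F\Lambda_+F^T$.

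Proof of b). The same argument shows that $\Gamma_{11}(K')\to1/(1+r+\tau)$. So we may assume $K'=K$.

Let $P_x$ be the law of $w$ given $u_1=x$. Then
$$e^{\ell(x)}:=dP_x/dP_0=\mathsf E_0\big[\exp\big(x(K^{1/2}z)_1-K_{11}x^2/2\big)\,\big|\,w\big].$$
Thus $\ell(x)+K_{11}x^2/2$ is convex, and $\mathsf E_0e^{p\ell(x)}\le e^{C_px^2}$ for every integer $p$. Hence $\ell$ is tight under $P_0$, for locally uniform convergence.

For a standardized law $\sigma$ put $L_\sigma=\int e^{\ell}d\sigma$. Then $\mathsf E_0L_\sigma=1$, and Jensen's inequality on $[-2,2]$ bounds $\log L_\sigma$ from below. So $\log L_\sigma$ is bounded in $L^4(P_0)$. In particular $P_0$ is contiguous to the law of $w$ for normal $u_1$.

By the proof of a), every limit of $\ell$ under $P_0$ therefore has the form $\xi x-rx^2/2$. Since $\mathsf E_0e^{\ell(x)}=1$, the variable $\xi$ is $N(0,r)$. This is the likelihood process of $\sqrt r\,x+z$. Finally, if $u_1$ has law $\sigma$,
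$$I(u_1;w)=\int\mathsf E_0\big[e^{\ell(x)}(\ell(x)-\log L_\sigma)\big]\sigma(dx).$$
The integrand converges by uniform integrability, and lies in $[0,K_{11}(1+x^2)/2]$ by convexity of relative entropy. This proves b). ∎

Proof of Theorem 3.1.

*Step 1: removing two labels.* Let $\xi_1,\dots,\xi_s$ be independent, equal to 0 with probability $\theta$ and to 1 otherwise. Form $J_\xi$ by setting to zero all coordinates of $\omega$, and all rows and columns of $J$, that carry a label $j$ with $\xi_j=0$.

The matrix $\mathsf E_\xi J_\xi$ is admissible, and $\mathsf E|\mathsf E_\xi J_\xi-J|^2\le C\theta s$. Replacing $J$ by it changes the quantities in the theorem by $O(\sqrt\theta)$. So we fix $\theta$ and from now on write $J$ for $\mathsf E_\xi J_\xi$.

Put $\chi_j=1-\theta^{-1}1_{\{\xi_j=0\}}$, $\Delta_j=\mathsf E_\xi[J_\xi\chi_j]$ and $\Delta_{jl}=\mathsf E_\xi[J_\xi\chi_j\chi_l]$. Bessel's inequality, applied to $J_\xi x$ for fixed vectors $x$, gives
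$$\sum_j\Delta_j^2\le CI,\qquad\sum_{j<l}\Delta_{jl}^2\le CI.$$
Since $\sum_{j,l}|\Delta_j\Delta_l|^2=\operatorname{tr}(\sum_j\Delta_j^2)^2$, exchangeability gives

$$\mathsf E|\Delta_1|^2\le C,\qquad\mathsf E|\Delta_{12}|^2+\mathsf E|\Delta_1\Delta_2|^2\le C/s.\tag{3.1}$$

We have
$$J=J^0+A_1+A_2+\Delta_{12},\qquad J^0=\mathsf E_\xi[J_\xi|\xi_1=\xi_2=0],\quad A_i=\Delta_i-\Delta_{12}.$$
The first two rows of $J^0$ vanish, and $J^0$ depends only on the part $\omega^0$ of $\omega$ carrying neither label 1 nor label 2. The second row of $A_1$ vanishes, and $A_1$ does not depend on coordinates with label 2. The same holds for $A_2$ with the labels exchanged.

Let $P_0$ project onto the coordinates $j\ge3$, and put $\Omega_i=P_0A_i^2P_0$. Given $\omega^0$, the matrices $\Omega_1,\Omega_2$ are i.i.d., and $\operatorname{tr}\Omega_1\Omega_2=|A_1A_2|^2$. The variable $|A_1A_2|$ is $Cs^{-1/2}$-Lipschitz in $\omega$. By (3.1) and Gaussian concentration its fourth moment is $O(s^{-2})$. So if $\Omega'$ is a conditionally independent copy of $\Omega=\Omega_1+\Omega_2$, then

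$$\mathsf E(\operatorname{tr}\Omega\Omega')^2\le Cs^{-2}.\tag{3.2}$$

*Step 2: the replacement.* Fix a small $\eta>0$. For $h\in[\eta,2\eta]$ let
$$F_\ell(h,\rho)=\mathsf E\mathcal L\big(J+\operatorname{diag}(\rho,0)+hI\big),$$
where the first $\ell$ coordinates of $u$ are normal and the others are distributed as $b$. We have $\mathcal L(K)=I(u_\ell;w)+I(u;w|u_\ell)$. The first term lies in $[0,K_{\ell\ell}/2]$. The second depends neither on the law of $u_\ell$ nor on $\rho_\ell$. So all hypotheses of Lemma 2.3 other than (2.8) hold, with $m=s$.

Take $\ell,h,\rho$ as in (2.8), and let $\bar\rho$ be the common coordinate of $\rho$. Consider the model with $\ell$ normal coordinates, each with weight $\bar\rho$, and call its matrix $K(h)$. Flatness and exchangeability give

$$\lim_{\delta\to0}\limsup_s\mathsf E\big[\bar\Gamma_{11}(K(h-\delta))-\bar\Gamma_{11}(K(h+\delta))\big]=0.\tag{3.3}$$

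We will show that

$$\Gamma_{11}(K(h))-\mathsf E\Gamma_{11}(K(h))\to0\quad\text{in probability},\tag{3.4}$$

the expectation being over $\omega$ as well. Granting this, define $r\in[0,r_*]$ by $\mathsf E\Gamma_{11}=1/(1+\bar\rho+r)$. Lemma 3.2 b), applied to coordinate $\ell$, gives
$$F_{\ell-1}(h,\rho)-F_\ell(h,(\rho,\rho_\ell))=i_b(r)-\tfrac12\log(1+r+\rho_\ell)+o(1),$$
uniformly in $\rho_\ell$. Then (2.8) follows from (2.6). The theorem follows from Lemma 2.3 on letting $\eta\to0$.

*Step 3: fluctuations for fixed $\omega$.* Let $A=A_1+A_2$, and let $P$ be its spectral projection for the eigenvalues exceeding $\delta$ in modulus. The rank of $P$ is tight, by (3.1). Choose $h'$ uniformly in $[h+2\delta,h+3\delta]$, and put
$$K^0=K(h')-J+J^0,\qquad K^1=K^0+AP.$$
With probability tending to 1, $K(h)\le K^1\le K(h+5\delta)$.

Under $K^0$ the normal coordinates $u_1,u_2$ are decoupled from the rest. So $\tilde\Gamma=\tilde\Gamma(K^0)$ satisfies $\tilde\Gamma=P_0\tilde\Gamma P_0$. Since $P\le2\delta^{-2}(A_1^2+A_2^2)$, we get
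$$|P\tilde\Gamma P|^2\le4\delta^{-4}\operatorname{tr}\tilde\Gamma\Omega\tilde\Gamma\Omega.$$

Let $\hat\Gamma=\tilde\Gamma\,1_{\{|\tilde\Gamma|^2\le Ls\}}$. Given $\omega^0$ and $h'$, it is independent of $\Omega$; let $\hat\Gamma'$ be a conditionally independent copy. Expand the trace in its four indices and apply the Cauchy–Schwarz inequality. This gives
$$\mathsf E\operatorname{tr}\hat\Gamma\Omega\hat\Gamma\Omega\le\|\operatorname{tr}\hat\Gamma\hat\Gamma'\|_2\,\|\operatorname{tr}\Omega\Omega'\|_2=o(s)\,O(1/s).$$
Here we used (3.2), the bound $|\operatorname{tr}\hat\Gamma\hat\Gamma'|\le Ls$, and Lemma 3.1. That lemma also gives $\mathsf P(\hat\Gamma\ne\tilde\Gamma)\le1/(\delta L)$. Hence $P\tilde\Gamma P\to0$ in probability.

Apply Lemma 3.2 a), the columns of $F$ being $e_1$ and an orthonormal basis of the range of $P$. It gives $\tilde\Gamma_{11}(K^1)\to0$ in probability, and hence in mean.

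When $K(h)\le K^1$, the variable $\Gamma_{11}(K(h))$ is a conditional expectation of $\Gamma_{11}(K^1)$ plus a nonnegative term. Given $\omega$ and $h'$, this term has mean $\bar\Gamma_{11}(K(h))-\bar\Gamma_{11}(K^1)$. Letting $\delta\to0$ and using (3.3), we get $\tilde\Gamma_{11}(K(h))\to0$ in probability.

*Step 4: fluctuations in $\omega$.* For $S\subset\{1,\dots,\ell\}$, with coordinate projection $P_S$, concavity gives
$$\tfrac\delta2\sum_{j\in S}\bar\Gamma_{jj}(K(h))\le\mathcal L(K(h))-\mathcal L(K(h)-\delta P_S).$$
The right side is $C$-Lipschitz in $\omega$, and its mean is at most $\frac\delta2|S|\,\mathsf E\bar\Gamma_{11}(K(h-\delta))$. The largest of its $2^\ell$ deviations from the mean has expectation $O(\sqrt s)$. Therefore
$$\ell\,\mathsf E\big(\bar\Gamma_{11}(K(h))-\mathsf E\bar\Gamma_{11}(K(h-\delta))\big)_+\le C\sqrt s/\delta.$$
With (3.3) this gives $\bar\Gamma_{11}-\mathsf E\bar\Gamma_{11}\to0$ in mean, and (3.4) follows. ∎

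## 4. Proof of Theorem 1.2

From now on $R$ is Haar distributed on the $s\times s$ orthogonal group, and $B$ is an independent $n\times s$ matrix of independent copies of $b$.

**Lemma 4.1.** Let $\lambda>0$ and $h\ge0$, and assume (2.6) with $r_*=2\lambda+2$. Then
$$\limsup_n\Big|\tfrac1N\mathsf I(\sqrt\lambda BR,\sqrt{hs}R)-\min_{0\le\rho\le\rho_*}\big[\tfrac1N\mathsf I(\sqrt\lambda GR,\sqrt{hs}R,\sqrt\rho\,G)+g(\rho)\big]\Big|\le\epsilon.$$

Proof: By continuity we may assume $h>0$. Fix a small $\eta>0$. Make the first $\ell$ rows of $B$ normal, put $\rho_i=0$ for $i>\ell$, and denote the rows by $B_i$. For $\beta\in[1,1+\eta]$ let
$$F_\ell(\beta,\rho)=\tfrac1s\,\mathsf I\big(\sqrt{\beta\lambda}\,BR,\ \sqrt{\beta hs}\,R,\ (\sqrt{\beta\eta+\rho_i}\,B_i)_{i\le n}\big).$$
One row contributes $O(s)$ to the information. So by Lemma 2.3, with $m=n$ and then $\eta\to0$, it suffices to verify (2.8).

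Let $\Theta$ be the signal above with row $\ell$ deleted, and let $\mathcal F=\sigma(\Theta+Z)$. By (2.7), $\Theta$ is stable. It is also regular. Indeed, project the remaining rows of $B$ onto the set $\|\cdot\|\le C\sqrt s$, which contains them except with exponentially small probability. The resulting $\Theta'$ is a Lipschitz function of a normal array and of $\sqrt sR$. The latter is concentrated on each component of the group [13], and a reflection moves it from one component to the other by a distance $2\sqrt s$.

Put $\bar R=\mathsf E[R|\mathcal F]$ and $\tilde R=R-\bar R$. Lemma 2.2 a) gives

$$\|\mathsf E[\tilde R|\mathcal F,\zeta]\|_2^2=o(s)\quad\text{whenever }I(\Theta;\zeta|\mathcal F)=o(s^2).\tag{4.1}$$

Row $\ell$ is a vector $u$, with coordinates $\varphi(\gamma_j)$ or $\gamma_j$. It is observed through $Au+z$, where $A$ consists of the block $\sqrt{\beta\lambda}R^T$ above the block $\sqrt\alpha I$. Here $\alpha$ is $\beta\eta$ or $\beta\eta+\rho_\ell$, respectively. The row adds $\mathsf E\,\mathsf I_{\mathcal F}(Au)$ to the information, the subscript indicating the conditional law.

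Define $\bar A,\tilde A$ as for $R$, and let $\Sigma=\mathsf E[\tilde A\tilde A^T|\mathcal F]$. We claim that

$$\mathsf E\,\mathsf I_{\mathcal F}(Au)=\mathsf E\,\mathsf I_{\mathcal F}(\bar Au+\Sigma^{1/2}z')+o(s).\tag{4.2}$$

Split $z$ into independent normal parts $z_1+z_2+z_3$ of equal variance. Let $\psi_0$ be an $\mathcal F$-measurable 1-Lipschitz function, and put $\psi(x)=\mathsf E_{z_1}\psi_0(x+z_1)$. Bessel's inequality for Hermite polynomials, applied to $\nabla\psi_0$, gives $|D^2\psi|+|D^3\psi|\le C$.

Let $A_\theta=\bar A+\theta\tilde A$, with columns $a_{\theta j}$, and let $\tilde a_j$ be the columns of $\tilde A$. Put
$$x_\theta=A_\theta u+\sqrt{1-\theta^2}\,\Sigma^{1/2}z'+z_2.$$
By (2.4) with $j=2$,
$$\frac d{d\theta}\mathsf E\psi(x_\theta)=\mathsf E\langle D^2\psi(x_\theta),T_2\rangle+\mathsf E\langle D^3\psi(x_\theta),T_3\rangle,$$
where
$$T_2=\tilde A\bar A^T+\theta(\tilde A\tilde A^T-\Sigma),\qquad T_3=\sum_j\tau_2(\gamma_j)\,\tilde a_j\otimes a_{\theta j}\otimes a_{\theta j}.$$
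We may condition $T_2$ and $T_3$ on $\mathcal F$ and $\zeta=(\gamma,x_\theta)$. Because of the noise $z_2$, we have $I(\Theta;\zeta|\mathcal F)\le Cs$.

The nonzero block of $\tilde A\tilde A^T-\Sigma$ is $-\beta\lambda(\tilde R^T\bar R+\bar R^T\tilde R)$. So (4.1) gives $\|\mathsf E[T_2|\mathcal F,\zeta]\|_2^2=o(s)$.

For $T_3$, let $A'$ be a copy of $A$, conditionally independent of $\Theta$ given $\mathcal F$ and $\zeta$. Since $\sum_l\langle a_{\theta j},a'_{\theta l}\rangle^2\le C$,
$$\|\mathsf E[T_3|\mathcal F,\zeta]\|_2^2\le C\,\mathsf E\sum_j\max_l|\langle\tilde a_j,\tilde a_l'\rangle|.$$
The sum equals $\langle\tilde A,A''\rangle$, where the columns of $A''$ are signed columns of $\tilde A'$, so that $|A''|\le C\sqrt s$. Adjoining $A'$ and the chosen indices and signs to $\zeta$ adds at most $s\log2s$ to the information. By (4.1) the expected sum is $o(s)$.

Hence the conditional laws of $x_0+z_1$ and $x_1+z_1$ are at expected $L^1$ Wasserstein distance $o(\sqrt s)$. Their fourth moments are $O(s^2)$, so by Hölder's inequality the same holds in $L^2$. Now (2.2), with the noise $z_3$, gives (4.2).

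The expectation on the right of (4.2) equals
$$\tfrac12\mathsf E\log\det(I+\Sigma)+\mathsf E\mathcal L(J+\alpha I),\qquad J=\beta\lambda\bar R\big(I+\beta\lambda(I-\bar R^T\bar R)\big)^{-1}\bar R^T.$$
The first term does not depend on the type of the row. On the set $\|\bar R\|\le1$, the matrix $J$ is a Lipschitz function of $\bar R$, and $0\le J\le\beta\lambda I$.

Replace $\bar R$ by the Lipschitz approximation from Lemma 2.2 b), projected onto this set. This changes $\mathsf E\mathcal L/s$ by an arbitrarily small amount. The new $J$ is unchanged when the first two observations are multiplied on the right by an orthogonal matrix. So its law may be computed with $R=I$. It is then admissible: $\omega_j$ consists of the normal variables in column $j$ of $B$ and of the first and third noise matrices, and $(\omega_{jl})$ is the second noise matrix.

For a normal row, $\mathcal L(K)=\frac12\log\det(I+K)$. Thus Theorem 3.1, applied to $J+\beta\eta I$, gives (2.8). ∎

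*The formula.* Let $v$ be any standardized variable. It can be approximated in $L^2$ by variables $b=\varphi(\gamma)$. By Lemma 2.1 and (2.2), condition (2.6) then holds with $g=g_v$ and $\epsilon$ arbitrarily small. Another use of (2.2) shows that Lemma 4.1 holds for $V$, with $g=g_v$ and $\epsilon=0$.

For $0<t<1$ put
$$Y_t=\sqrt t\,VR+\sqrt{1-t}\,Z,\qquad X_h=\sqrt{hs}\,R+Z',\qquad\mathcal K_n(q,h)=\tfrac1N\mathcal D(X_h,G,G'R),$$
with $G,G'$ as in (1.3). Take $\lambda=t/(1-t)$ and $q=\rho/(1+\rho)$. The two informations in Lemma 4.1 are $\frac12hs^2+\frac N2\log(1+\lambda)$ minus, respectively,
$$\mathcal D(X_h,Y_t)\qquad\text{and}\qquad N\mathcal K_n(tq,h)-\tfrac N2\log(1+\rho).$$
By (2.5) we obtain, for all $q_*<1$ close enough to 1,

$$\tfrac1N\mathcal D(X_h,Y_t)=\max_{0\le q\le q_*}\big[\mathcal K_n(tq,h)-\pi_v(q)\big]+o(1).\tag{4.3}$$

*The Gaussian term.* Bounding relative entropy by the logarithm of the second moment of the likelihood ratio gives
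$$N\mathcal K_n(q,h)\le\log\mathsf E\big[\det(I-qR)^{-n}e^{hs\operatorname{tr}R}\big].$$
The polynomial invariants of $m$ vectors under the orthogonal group are generated by their inner products [26]. Counting them by Molien's formula gives the first bound below. Counting the multilinear ones gives $\mathsf E(\operatorname{tr}R)^{2m}\le(2m-1)!!$, and hence the second:

$$\mathsf E\det(I-qR)^{-m}\le(1-q^2)^{-m(m+1)/2},\qquad\mathsf Ee^{x\operatorname{tr}R}\le e^{x^2/2}.\tag{4.4}$$

The matrix $G'R$ carries the same information about $G$ as $G'G'^T$, whose conditional law depends on $G$ only through $GG^T$. So $\mathcal K_n(q,0)$ is the expression in (1.3). Writing out the density of $(G,G'R)$ gives

$$\mathcal K_n(q,0)=-\tfrac12\log(1-q)-\frac q{1-q}+\frac1N\mathsf E\log\int\exp\Big(\frac{\sqrt q}{1-q}\operatorname{tr}G^TG'R\Big)dR.\tag{4.5}$$

We use Theorem 1.1 of Guionnet and Huang [10]. Suppose the symmetrized singular value distributions of $s\times s$ matrices $A,A'$ have bounded second moments and converge to laws of finite logarithmic energy. Then $s^{-2}\log\iint\exp(s\operatorname{tr}A^TRA'R')\,dR\,dR'$ converges to an explicit function of the two limits.

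For matrices of bounded norm the energy condition is not needed for convergence. Adding $\delta i/s$ to the $i$-th smallest singular values produces bounded limiting densities and changes the quantity by $O(\delta)$. Take $A'=I$ and $A$ a multiple of $G'^TG/s$, whose singular value distribution converges by asymptotic freeness. This shows that (1.3) exists. By (4.5) the convergence is locally uniform on $[0,1)$, and $\mathcal I_y$ is continuous. It is nondecreasing in $q$ by data processing.

For fixed $s$, the relative entropy of $n$ exchangeable rows with respect to a product measure is convex in $n$. So $y\,\mathcal I_y(q)$ is convex in $y$. By (4.4),

$$0\le\mathcal I_y(q)\le\frac y2\log\frac1{1-q^2}.\tag{4.6}$$

It follows that $\mathcal I_y(q)$ is nondecreasing in $y$, and strictly increasing wherever it is positive.

*Proof of a) and b).* By (4.3),

$$\tfrac1N\mathcal D(Y_t)\to d(t):=\sup_{0\le q<1}[\mathcal I_y(tq)-\pi_v(q)],\tag{4.7}$$

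and $d(t)$ increases to $\Phi(y)$ as $t\to1$.

Data processing gives $\mathcal D(O_n\|U_n)\le\mathcal D(M_n\|W_n)=\mathcal D(VR)$. Let $v_t=\sqrt t\,v+\sqrt{1-t}\,z$. If $\mathcal D(v)<\infty$, then
$$\mathcal D(VR)=N\mathcal D(v)-I(R;VR)\le N\mathcal D(v)-I(R;Y_t)=\mathcal D(Y_t)+N(\mathcal D(v)-\mathcal D(v_t)).$$
Since $\mathcal D(v_t)\to\mathcal D(v)$, this proves the upper bound in a).

Let $\Psi$ be the log density of $Y_t$ relative to $Z$. It is invariant under right rotations, and $|\nabla\Psi(x)|\le C(|x|+\sqrt N)$ by (2.3). Approximating $v$ by $\varphi(\gamma)$ and using the Poincaré inequality, we get $\Psi(Y_t)/N\to d(t)$ in probability.

Write $V=O_nSR'$ in singular value form. Let $S'$ be the singular value matrix of an independent standard normal matrix. The Marčenko–Pastur theorem [28] and the law of large numbers give $|S-S'|^2=o(N)$ in probability. So $\Psi(\hat Y)/N\to d(t)$ also, where
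$$\hat Y=\sqrt t\,O_nS'R'R+\sqrt{1-t}\,Z.$$
The matrix $R'R$ is Haar distributed and independent of $O_n$ and $S'$. Thus $\hat Y$ is obtained from $O_n$ by a Markov kernel which sends the Haar measure to the law of $Z$.

For $0<a<d(t)$, let $E_n$ be the set of orthogonal matrices from which this kernel gives $\{\Psi>aN\}$ probability at least $\frac12$. Then $\mathsf P(O_n\in E_n)\to1$, while $\mathsf P(U_n\in E_n)\le2e^{-aN}$. This proves b) and the lower bound in a).

*Proof of c).* Monotonicity of $\Phi$ follows from that of $\mathcal I_y$. We have $N\mathcal K_n(q,0)=-\frac N2\log(1-q)-I(R;G'R|G)$. Comparing $R$ with a normal matrix of the same covariance gives
$$I(R;G'R|G)\le\frac{s^2}2\log\Big(1+\frac{qn}{(1-q)s}\Big).$$
So $\Phi(y)\to\sup_\rho(-g_v(\rho))$ as $y\to\infty$. If this limit is 0, Lemma 2.1 gives $i_v(r)\ge\frac12\log(1+r)$, and $v$ is normal.

If $\mathsf Ev^4<\infty$, then $\mathsf E[v^2|\sqrt r\,v+z]\to1$ in $L^2$ as $r\to0$. So (2.1) gives $i_v(r)=\frac12\log(1+r)-o(r^2)$. Taking $r=Lq$ in (1.2), with $L$ large, we get

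$$\pi_v(q)/q^2\to\infty\quad\text{as }q\to0.\tag{4.8}$$

Also $\pi_v$ is nondecreasing, and letting $r\to\infty$ gives $\pi_v(q)\ge-\frac12\log(1-q)-\mathcal D(v)$. If $\mathcal D(v)<\infty$, it follows that $\pi_v(q)\ge c\log\frac1{1-q^2}$. Then (4.6) gives $y_c>0$. ∎

## 5. Proof of Theorem 1.1

Under (1.1), both $\mathsf Ev^4$ and $\mathcal D(v)$ are finite. So part b) and the bounds $0<y_c<\infty$ follow from Theorem 1.2.

We may assume $b=\varphi(\gamma)$ with $\varphi$ Lipschitz. If $b$ is bounded, move part of the normal component of $v$ into it. The increasing map $\varphi$ is then odd and linear up to a bounded term. For $x\ge0$ its derivative is a ratio of two hazard rates, both of order $1+x$, and so is bounded.

Write $t_v$ for the value of $t$ in (1.1), and let $t$ vary. For an $s\times s$ matrix $H\ge0$, the *model* $(t,H)$ consists of the observations
$$Y=\sqrt t\,BR+\sqrt{1-t}\,Z,\qquad X_H=\sqrt s\,H^{1/2}R+Z'.$$
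Let $\Psi_H$ be their log density relative to the standard normal law, and let $\mathcal J(t,H)=\mathsf E\Psi_H(X_H,Y)$. Then $\mathcal D(M_n\|W_n)=\mathcal J(t_v,0)$. By (4.7) applied to $b$, and Theorem 1.2 a),

$$\Phi(y)=\sup_{0\le q<1}[\mathcal I_y(t_vq)-\pi_b(q)].\tag{5.1}$$

This holds for any representation (1.1). With (4.6) and (4.8), it shows that $y_c\to\infty$ as $t_v\to0$ for fixed $b$.

Let $R'$ be a copy of $R$, conditionally independent given the observations, and let $\bar R$ be its conditional mean. Put
$$Q=RR'^T,\qquad S_j=\sum_{i,l}Q_{il}^j.$$
Since $b$ is symmetric, in the model $(t,hI)$ we have $\mathsf E\bar R\bar R^T=\mu(t,h)I$ for a scalar $\mu\in[0,1]$. By (2.1), applied conditionally on $Y$,

$$\nabla_H\mathcal J=\tfrac s2\,\mathsf E\bar R\bar R^T,\tag{5.2}$$

and this matrix increases with $t$ and $H$.

We will use the following *comparison principle*. For Hilbert space valued $\phi_1,\phi_2$, the quantity $\mathsf E\langle\phi_1(R),\phi_2(R')\rangle$ is the $L^2$ inner product of two conditional means. So it obeys the Cauchy–Schwarz inequality. For $\phi_1=\phi_2$ it is nonnegative and increases with $t$ and $H$. Taking tensor powers, this applies to integer moments of $S_j$ and $Q_{jj}$, and to $\mathsf Ee^{\langle A,Q\rangle}$ for $A\ge0$.

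The proof alternates between two estimates. Small entries of $Q$ make the entropy small, and small entropy makes the entries of $Q$ small. Section 4 provides the starting point.

**Lemma 5.1.** If $y<y_c$, there are $t_0\in(t_v,1)$ and $L\ge5$ such that, for every $h_0>0$ and all large $n$,
$$\mu(t_0,h)\le L\max(h,h_0)\quad\text{for all }h\ge0.$$

Proof: By (4.4) and the Cauchy–Schwarz inequality,
$$\mathcal K_n(q,h)\le(y+o(1))\log\frac1{1-q^2}+\frac snh^2.$$
By (4.8) there is $q_0>0$ such that $\mathcal K_n(tq,h)-\pi_b(q)\le h^2s/n$ for $q\le q_0$, all $t$, and large $n$.

Choose $y'\in(y,y_c)$. By (5.1), for $q\ge q_0$ we have
$$\pi_b(q)\ge\max(\mathcal I_{y'}(t_vq),\pi_b(q_0)).$$
The right side is continuous on $[q_0,1]$ and strictly exceeds $\mathcal I_y(t_vq)$ there. So for some $t_0>t_v$ and $c>0$ we have $\mathcal I_y(t_0q)-\pi_b(q)\le-c$ on $[q_0,1)$.

Also $\mathcal K_n(q,h)\le\mathcal K_n(q,0)+hs/2n$. Hence (4.3) gives $\mathcal J(t_0,hI)\le(h^2+o(1))s^2$ for each small $h$. By (5.2),

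$$\tfrac12hs^2\mu(t,h)\le\mathcal J(t,2hI).\tag{5.3}$$

Thus $\mu(t_0,h)\le8h+o(1)$ for each small $h$. Since $\mu$ is monotone and at most 1, the lemma follows. ∎

Below, $t\le t_0$, and constants may depend on $t_0$ and $L$.

**Lemma 5.2.** Let $j$ be even, $4\le j\le k$, and let $t<t'\le t_0$. For $p\ge1$,
$$\big\|\,|\nabla_Y\Psi_H|^2\big\|_p\le C_p(t'-t)^{1-j}\,n\,\|S_j\|_p.$$
The left side is computed in the model $(t,H)$ and the right side in the model $(t',H)$.

Proof: Let $Y'$ be the observation at $t'$, and write $Y=\sqrt{t/t'}\,Y'+\sqrt{1-t/t'}\,Z''$. Let $r_l^T$ be the rows of $R$. The matrices $e_ir_l^T$ form an orthonormal basis, and the cumulants of $b$ of orders $3,\dots,j-1$ vanish. For a smooth compactly supported vector field $\xi(X_H,Y)$, integration by parts and (2.4) therefore give
$$\mathsf E\langle\xi,\nabla_Y\Psi_H\rangle=\mathsf E[\langle\xi,Y\rangle-\operatorname{div}_Y\xi]=t^{j/2}\,\mathsf E\langle D_Y^{j-1}\xi,T\rangle,$$
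where
$$T=\sum_{i,l}\tau_{j-1}(\gamma_{il})(e_ir_l^T)^{\otimes j}.$$
We may replace $T$ by $\bar T=\mathsf E[T|X_H,Y']$, and then integrate by parts $j-1$ times in $Z''$. This shows that
$$\nabla_Y\Psi_H=t^{j/2}(1-t/t')^{(1-j)/2}\,\mathsf E\big[\bar T\cdot\mathrm{He}_{j-1}(Z'')\,\big|\,X_H,Y\big],$$
where the dot contracts $\bar T$ with the Hermite tensor of order $j-1$.

Since $Z''$ is independent of $\bar T$, hypercontractivity bounds the $L^{2p}$ norm of the contraction by $C_p\|\bar T\|_{2p}$. Writing $|\bar T|^2$ with two conditionally independent copies gives $|\bar T|^2\le Cn\,\mathsf E[S_j|X_H,Y']$. ∎

By (4.4), $\mathcal D(X_{hI})\le h^2s^2/2$. The logarithmic Sobolev inequality, applied to $Y$ given $X_{hI}$, now yields

$$\mathcal J(t,hI)\le\tfrac12h^2s^2+C(t'-t)^{1-j}\,n\,\mathsf ES_j,\tag{5.4}$$

with $S_j$ computed in the model $(t',hI)$.

The estimate in the other direction comes from an exact identity. Let $A\ge0$ commute with $H_0\ge0$. Put $H=H_0+A$, and let $H'=(H+A)^2H^{-1}$ on the range of $H$ and $H'=0$ on its kernel. Then $H\le H'\le H_0+4A$. Using the same noise in $X_H$ and $X_{H'}$, define
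$$\Xi=\Psi_{H'}(X_{H'},Y)-\Psi_H(X_H,Y).$$
Since $H^{1/2}(H'^{1/2}-H^{1/2})=A$, in the model $(t,H)$ we have
$$\mathsf E[e^{s\langle A,Q\rangle}|R,X_H,Y]=\exp\big(\Psi_H(X_{H'},Y)-\Psi_H(X_H,Y)\big).$$
The likelihood ratio $\exp(\Psi_H-\Psi_{H'})$ has mean 1 at $(X_{H'},Y)$. Therefore

$$\mathsf E\exp(s\langle A,Q\rangle-\Xi)=1,\qquad\mathsf E\,\Xi\le\mathcal J(t,H_0+4A)-\mathcal J(t,H_0).\tag{5.5}$$

By invariance under right rotations, $\Xi$ is a function of the standard normal array $\omega=(\gamma,ZR^T,Z'R^T)$. Its gradient is at most $C(|\nabla\Psi_H|+|\nabla\Psi_{H'}|)$, and

$$|\nabla_X\Psi_H|^2=s\,\mathsf E[\langle H,Q\rangle|X_H,Y].\tag{5.6}$$

We control $\Xi$ by Pisier's inequality [19]: for convex $\phi$,

$$\mathsf E\phi(\Xi-\mathsf E\Xi)\le\mathsf E\phi\big(\tfrac\pi2\langle\nabla\Xi,z\rangle\big).\tag{5.7}$$

**Lemma 5.3.** Suppose $a\le1$ and $\mu(t,h)\le L\max(h,a)$ for all $h$. Then in every model $(t,H)$ with $H\le aI$, and for every positive integer $p$,
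$$\|S_4\|_p\le C_p(sa^4+\log^3s).$$

Proof: By comparison it suffices to treat $H=aI$. Take $H_0=aI$ and $A\ge0$ with $|A|^2\le s$. Integrate (5.2) along the path $aI+\min(4A,x)$, $x\ge0$, which lies below $(a+x)I$. If $\alpha_i$ are the eigenvalues of $A$, this gives
$$\mathsf E\,\Xi\le\frac s2\sum_i\int_0^{4\alpha_i}\mu(t,a+x)\,dx\le Cs(|A|^2+a|A|_1).$$
By (2.3), applied conditionally on the $X$ observation, and (5.6), we have $|\nabla\Xi|^2\le C(s^2+|\omega|^2)$. So (5.5), (5.7) and the Cauchy–Schwarz inequality give, for $0\le\theta\le\theta_0$ with $\theta_0$ a small constant,

$$\log\mathsf Ee^{\theta s\langle A,Q\rangle}\le C\theta s(|A|^2+a|A|_1)+C\theta^2s^2.\tag{5.8}$$

This holds in the model $(t,aI+A)$, and so by comparison in the model $(t,aI)$.

An arbitrary $A$ can be written as $A_1^TA_2$, where $A_1^TA_1$ and $A_2^TA_2$ have the singular values of $A$ as their eigenvalues. Then $\langle A,Q\rangle=\langle A_1R,A_2R'\rangle$. So the comparison principle extends (5.8) to all $A$ with $|A|^2\le s$.

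Let $\delta_m$ be the $m$-th largest of the numbers $|Q_{il}|$, and put $\ell=\log^2s$. Apply (5.8) with $\theta=\sqrt{m\ell}/s$ to the matrices having $m$ entries $\pm(\ell/m)^{1/4}$ and zeros elsewhere. There are at most $e^{m\ell}$ of them, and each satisfies
$$|A|^2=\sqrt{m\ell},\qquad|A|_1\le(\ell/m)^{1/4}\min(m,\sqrt{ms}).$$
If $\theta\le\theta_0$, Markov's inequality shows that, with probability at least $1-e^{-m\ell}$,
$$\delta_m\le C(\ell/m)^{1/4}+Ca\min(1,\sqrt{s/m}).$$
If $\theta>\theta_0$, the same bound follows from $m\delta_m^2\le s$. Sum the fourth powers over $m\le s^2$, and use $S_4\le s$ on the exceptional event. ∎

*First iteration.* Fix $t<t_0$ and a small $\epsilon>0$. Put
$$t_i=t+2^{-i}(t_0-t),\qquad h_{i+1}=\max(h_i^{3/2},s^{-1/2+\epsilon}),$$
with $h_0$ a small constant. Stop when $h_i=s^{-1/2+\epsilon}$, which takes $O(\log\log s)$ steps. We claim that

$$\mu(t_i,h)\le L\max(h,h_i)\quad\text{for all }h.\tag{5.9}$$

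For $i=0$ this is Lemma 5.1. Suppose it holds for $i$. Combine (5.3), (5.4) with $j=4$, and Lemma 5.3 with $a=2h_i$. For $h_{i+1}\le h\le h_i$ they give
$$\mu(t_{i+1},h)\le4h+C\,8^i\,\frac{h_i^4+s^{-1}\log^3s}h.$$
Choose $h_0$ so small that $2C8^ih_0^{(3/2)^i}\le1$ for all $i$. As $8^i$ is at most a power of $\log s$, the right side is then at most $5h$ for large $n$. The remaining values of $h$ follow by monotonicity. This proves (5.9).

Write $\xi\prec x$ if $\|\xi\|_p\le s^\epsilon x$ for all $p,\epsilon$ and large $n$. By (5.9) and Lemma 5.3, for every $t<t_0$,

$$\mu(t,h)\prec h\ \text{ for }h\ge s^{-1/2},\qquad S_4\prec1\ \text{ for }H\le Cs^{-1/4}I.\tag{5.10}$$

If $k=4$, (5.4) now gives $\mathcal J(t_v,0)\le n^{1+o(1)}$.

*Second iteration.* Suppose $k\ge6$. Call $a\in[0,\frac12)$ *attained* if $\max_{i,l}|Q_{il}|\prec s^{-a}$ whenever $t<t_0$ and $H$ is diagonal with $O(1)$ nonzero entries, each $O(s^{-\max(a,1/4)})$. Clearly 0 is attained. We show that if $a$ is attained, then so is $a'=a/2+1/4$.

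Let $h=s^{-a'}$, and let $H_0$ be diagonal with $O(1)$ nonzero entries, each $O(h)$. Apply (5.5) with $A=he_ie_i^T$, for any $i$. By (5.2) and (5.10),
$$0\le\mathsf E\,\Xi\le2sh\,\mu(t,Ch)\prec sh^2.$$
The hypothesis on $a$ applies to both $H$ and $H'$, at every value of $t$ below $t_0$. With (5.10) it gives $S_6\le S_4\max Q_{il}^2\prec s^{-2a}$ in these models. So Lemma 5.2 with $j=6$, together with (5.6), gives $|\nabla\Xi|^2\prec s^{1-2a}$. By (5.7),
$$\Xi-\mathsf E\,\Xi\prec s^{1/2-a}=sh^2.$$

By (5.5), the variable $shQ_{ii}-\Xi$ has an exponential upper tail. Since $sh^2\ge1$, we get $(Q_{ii})_+\prec h$, uniformly in $i$. The odd moments of $Q_{ii}$ are nonnegative, so $Q_{ii}\prec h$. By comparison this also holds in the model $(t,H_0)$. In that model
$$\mathsf EQ_{il}^{2p}\le(\mathsf EQ_{ii}^{2p}\,\mathsf EQ_{ll}^{2p})^{1/2}.$$
Summing over $i,l$, with $p$ large, shows that $a'$ is attained.

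Iterating, we get $\max|Q_{il}|\prec s^{-1/2}$ in the model $(t,0)$, for every $t<t_0$. Thus $S_k\prec s^{2-k/2}$, and (5.4) with $j=k$ gives
$$\mathcal D(M_n\|W_n)=\mathcal J(t_v,0)\le n^{3-k/2+o(1)}.$$
For $k\ge8$ the bound on total variation follows from Pinsker's inequality.

*The lower bound.* Let $\xi=\sqrt s\,((M_n)_{11}-1)$, and define $\xi_0$ in the same way from $W_n$. The cumulants of $v^2$ and $z^2$ agree below order $k/2$. Hence
$$\mathsf E\xi^{k/2}-\mathsf E\xi_0^{k/2}=(\mathsf Ev^k-\mathsf Ez^k)\,s^{1-k/4}.$$
The $k$-th moments of $\xi$ and $\xi_0$ are bounded. By the Cauchy–Schwarz inequality, the squared Hellinger distance between their laws is therefore at least $cs^{2-k/2}$.

The $n$ diagonal entries are independent, so $\mathcal D(M_n\|W_n)\ge cn^{3-k/2}$. For $k\le6$ the Hellinger affinity of the two diagonals is at most $(1-c/n)^n$. Hence $d_{TV}(M_n,W_n)$ stays bounded away from 0. This completes the proof of Theorem 1.1. ∎

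## REFERENCES

[1] Bai, Z.D., Miao, B.Q. and Pan, G.M. (2007). On asymptotics of eigenvectors of large sample covariance matrix. *Ann. Probab.* **35** 1532–1572.

[2] Bao, Z., Pan, G. and Zhou, W. (2012). Universality for a global property of the eigenvectors of Wigner matrices. arXiv:1211.2507.

[3] Barbier, J., Camilli, F., Ko, J. and Okajima, K. (2024). On the phase diagram of extensive-rank symmetric matrix denoising beyond rotational invariance. arXiv:2411.01974.

[4] Barbier, J. and Macris, N. (2019). The adaptive interpolation method: a simple scheme to prove replica formulas in Bayesian inference. *Probab. Theory Related Fields* **174** 1133–1185.

[5] Benigni, L. and Lopatto, P. (2026). Quantitative eigenvector universality for generalized Wigner matrices. arXiv:2606.06419.

[6] Bouferroum, A. (2013). Eigenvectors of sample covariance matrices: universality of global fluctuations. arXiv:1306.4277.

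[7] Bourgade, P. and Yau, H.-T. (2017). The eigenvector moment flow and local quantum unique ergodicity. *Comm. Math. Phys.* **350** 231–278.

[8] Bubeck, S. and Ganguly, S. (2018). Entropic CLT and phase transition in high-dimensional Wishart matrices. *Int. Math. Res. Not.* **2018** 588–606.

[9] El Alaoui, A., Krzakala, F. and Jordan, M. (2020). Fundamental limits of detection in the spiked Wigner model. *Ann. Statist.* **48** 863–885.

[10] Guionnet, A. and Huang, J. (2021). Large deviations asymptotics of rectangular spherical integral. arXiv:2106.07146.

[11] Guo, D., Shamai, S. and Verdú, S. (2005). Mutual information and minimum mean-square error in Gaussian channels. *IEEE Trans. Inform. Theory* **51** 1261–1282.

[12] Guo, D., Wu, Y., Shamai, S. and Verdú, S. (2011). Estimation in Gaussian noise: properties of the minimum mean-square error. *IEEE Trans. Inform. Theory* **57** 2371–2385.

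[13] Ledoux, M. (2001). *The Concentration of Measure Phenomenon.* Amer. Math. Soc., Providence.

[14] Li, Y., Fan, Z., Sen, S. and Wu, Y. (2022). Random linear estimation with rotationally-invariant designs: asymptotics at high temperature. arXiv:2212.10624.

[15] Mourrat, J.-C. (2021). Nonconvex interactions in mean-field spin glass models. *Probab. Math. Phys.* **2** 281–339.

[16] Nourdin, I. and Peccati, G. (2012). *Normal Approximations with Malliavin Calculus.* Cambridge Univ. Press.

[17] Osman, M. (2026). Precise delocalisation and Gumbel laws for eigenvectors of Wigner matrices. arXiv:2609.11630.

[18] Payaró, M. and Palomar, D.P. (2009). Hessian and concavity of mutual information, differential entropy, and entropy power in linear vector Gaussian channels. *IEEE Trans. Inform. Theory* **55** 3613–3628.

[19] Pisier, G. (1986). Probabilistic methods in the geometry of Banach spaces. *Lecture Notes in Math.* **1206** 167–241.

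[20] Polyanskiy, Y. and Wu, Y. (2016). Wasserstein continuity of entropy and outer bounds for interference channels. *IEEE Trans. Inform. Theory* **62** 3992–4002.

[21] Reeves, G. (2017). Additivity of information in multilayer networks via additive Gaussian noise transforms. arXiv:1710.04580.

[22] Silverstein, J.W. (1981). Describing the behavior of eigenvectors of random matrices using sequences of measures on orthogonal groups. *SIAM J. Math. Anal.* **12** 274–281.

[23] Silverstein, J.W. (1989). On the eigenvectors of large dimensional sample covariance matrices. *J. Multivariate Anal.* **30** 1–16.

[24] Silverstein, J.W. (1990). Weak convergence of random functions defined by the eigenvectors of sample covariance matrices. *Ann. Probab.* **18** 1174–1194.

[25] Silverstein, J.W. (2020). Weak convergence of a collection of random functions defined by the eigenvectors of large dimensional random matrices. arXiv:2012.12950.

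[26] Weyl, H. (1939). *The Classical Groups.* Princeton Univ. Press.

[27] Xi, H., Yang, F. and Yin, J. (2020). Convergence of eigenvector empirical spectral distribution of sample covariance matrices. *Ann. Statist.* **48** 953–982.

[28] Yin, Y.Q. (1986). Limiting spectral distribution for a class of random matrices. *J. Multivariate Anal.* **20** 50–68.
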